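# Dense families of translates on non-commutative groups: an exponent-free criterion and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbar and Kuznetsova characterized the existence of $(\Gamma,S)$-dense vectors in a weighted space $L^p(G,\omega)$ by a double series depending on $p$, and by a simple Salas-type condition when $S$ is commutative. We give a criterion for arbitrary $S$ that involves neither a series nor an exponent, and holds in a large class of function spaces. We then determine exactly the groups on which the Salas-type condition is necessary for all weights with bounded left translations. They include all groups belonging to a Gelfand pair. On every other group, the existence of a dense vector is a complete analytic property of $S$, so no criterion of that type exists.

## 1. Introduction

Throughout, $G$ is a second countable, non-compact, locally compact group with left Haar measure $\mu$. We take $S\subset G$ and $\Gamma\subset\mathbb C$ with $\Gamma^*=\Gamma\setminus\{0\}\ne\emptyset$. A *weight* is a measurable function $\omega:G\to(0,\infty)$. Put
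$$T_sf(t)=f(s^{-1}t),\qquad M(s)=\operatorname*{ess\,sup}_{t\in G}\frac{\omega(st)}{\omega(t)}.$$
The function $M$ is submultiplicative. The weight is *$S$-admissible* if $M$ is finite on $S$. A vector $f$ of $L^p(G,\omega)=\{f:f\omega\in L^p(G)\}$, or of another function space, is *$(\Gamma,S)$-dense* if $\{\lambda T_sf:\lambda\in\Gamma,\ s\in S\}$ is dense in that space.

### Known results

The case of bilateral shifts is due to Salas [10, 11]. For general families of translates, the best results I know are those of Abakumov and Kuznetsova [1] for $\Gamma=\{1\}$ and of Abbar and Kuznetsova [2] for arbitrary $\Gamma$. They assume that $\omega$ is $S$-admissible and locally $p$-integrable.

By [2, Theorem A], $L^p(G,\omega)$ has a $(\Gamma,S)$-dense vector if and only if the following holds. For all increasing compact sets $F_n$ of positive measure and all $\delta_n>0$, there are $s_n\in S$, $\lambda_n\in\Gamma^*$ and compact $K_n\subset F_n$ such that the sets $s_n^{-1}F_n$ are disjoint, $\mu(F_n\setminus K_n)<\delta_n$, and
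$$\sum_{n\ne k}\Big|\frac{\lambda_n}{\lambda_k}\Big|^p\int_{s_ns_k^{-1}K_k}\omega^p\,d\mu<\infty\qquad(s_0=e,\ \lambda_0=1,\ K_0=\emptyset).$$

The following Salas-type condition is always sufficient.

**(B)** For every compact $F\subset G$ and $\varepsilon>0$ there are $s\in S$, $\lambda\in\Gamma^*$ and a compact $K\subset F$ with
$$\mu(F\setminus K)<\varepsilon,\qquad |\lambda|\operatorname*{ess\,sup}_{sK}\omega<\varepsilon,\qquad |\lambda|^{-1}\operatorname*{ess\,sup}_{s^{-1}K}\omega<\varepsilon .$$

It is also necessary if $S$ generates an abelian group [2, Theorem B], or if all left and right translations are bounded [2, Proposition 5.4]. Independence of $p$ is obtained in [1, 2] in these two cases only. An example on the free group in [1, Section 5] is given to show that the Salas-type condition is not necessary in general.

For a single composition operator, criteria are known in much more general function spaces [3, 4]. There a dense orbit forces topological transitivity, which can fail for non-commuting families.

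### New results

An *invariant function space* is a Banach space $E$ of classes of measurable functions on $G$ with these properties:

* If $f$ is measurable, $g\in E$ and $|f|\le|g|$, then $f\in E$ and $\|f\|_E\le\|g\|_E$.
* Indicators of compact sets belong to $E$, and every $T_s$ is an isometry of $E$.
* (Dominated convergence.) If $|f_n|\le g\in E$ and $f_n\to0$ a.e., then $\|f_n\|_E\to0$.

Examples are $L^p$ for $1\le p<\infty$, the Lorentz spaces $L^{p,q}$ for $1<p<\infty$ and $1\le q<\infty$, Orlicz spaces with the $\Delta_2$ condition, and $c_0(G)$ for discrete $G$. Let $E_\omega=\{f:f\omega\in E\}$, with norm $\|f\omega\|_E$. No local integrability of $\omega$ is assumed. For a function space $X$ and a measurable set $A$, let $X(A)$ be the subspace of functions vanishing off $A$.

"In measure" will mean in measure on every compact set. Our criterion is the following.

**(C$_A$)** There are $s_n\in S$ and $\lambda_n\in\Gamma^*$ such that, in measure,
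$$|\lambda_n|^{-1}\omega(s_n^{-1}t)\to0,\qquad \chi_A(t)\,|\lambda_n|\,\omega(s_nt)\to0,\qquad \chi_{s_nA}(t)\to1. \tag{1}$$

After passing to a subsequence, one may equivalently require convergence a.e. By inner regularity of $\mu$, (C$_G$) is equivalent to (B).

**Theorem 1.** *Let $\omega$ be $S$-admissible, $E$ an invariant function space, and $A\subset G$ measurable. The following are equivalent.*

(a) *$E_\omega$ has a $(\Gamma,S)$-dense vector $f$ with $\{f\ne0\}=A$ up to a null set.*

(b) *Condition* (C$_A$) *holds.*

(c) *The $(\Gamma,S)$-dense vectors of $E_\omega$ that lie in $E_\omega(A)$ form a residual subset of $E_\omega(A)$.*

*In this case one function is $(\Gamma,S)$-dense simultaneously in $E_\omega$ and in every $L^p(G,\omega)$, $1\le p<\infty$.*

Thus a dense vector exists if and only if (C$_A$) holds for some $A$. In particular, **existence never depends on $p$ or on $E$**. Condition (B) says exactly that the dense vectors are residual in the whole space.

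Next, let $\Lambda$ be a second countable locally compact group. For a sequence $\mathbf u=(u_n)$ in $\Lambda$, define the subgroup
$$H(\mathbf u)=\{h\in\Lambda:\ \text{there are }h_n\to h\text{ in }\Lambda\text{ with }\{u_nh_nu_n^{-1}\}\text{ relatively compact}\}.$$
A subgroup $H$, closed or not, is *cocompact* if $\Lambda=CH$ for some compact $C$. Call $\Lambda$ *tame* if every sequence in $\Lambda$ has a subsequence $\mathbf u$ with $H(\mathbf u)$ cocompact.

**Theorem 2.** *Let $\Lambda$ be a closed subgroup of $G$, for instance $G$ itself.*

(i) *Suppose that $\Lambda$ is tame, $S\subset\Lambda$, and $\omega$ is $\Lambda$-admissible. Then $E_\omega$ has a $(\Gamma,S)$-dense vector if and only if* (B) *holds.*

(ii) *Suppose that $\Lambda$ is not tame. Then there are a countable set $D\subset\Lambda$ and a locally bounded $\Lambda$-admissible weight $\omega$, continuous if $\Lambda=G$, with the following properties for all $E$ and $\Gamma$. The space $E_\omega$ has a $(\Gamma,D)$-dense vector,* (B) *fails for $D$, and*
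$$\{S\subset D:\ E_\omega\text{ has a }(\Gamma,S)\text{-dense vector}\}$$
*is a complete analytic, hence non-Borel, subset of $2^D$.*

Condition (B) defines a $G_\delta$ subset of $2^D$. More generally, any condition built by countable quantifiers from tests on finitely many elements of $S$ defines a Borel set. So (ii) excludes every criterion of this kind.

Tameness is closely related to the following coarse form of commutativity.

**(∗)** There is a compact $C\subset\Lambda$ such that for every compact $F$ there is a compact $L$ with $sF\subset LsC$ for all $s\in\Lambda$.

Write $FC(\Lambda)$ for the subgroup of elements with finite conjugacy class. An *FC-group* is a group with $FC(\Lambda)=\Lambda$.

**Proposition 3.**

(a) *Condition* (∗) *implies tameness. The converse holds for compactly generated groups and for discrete groups.*

(b) *If $(\Lambda,K)$ is a Gelfand pair for some compact subgroup $K$, then $\Lambda$ is tame.*

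(c) *A countable discrete group is tame if and only if $FC(\Lambda)$ has finite index. A finitely generated group is tame if and only if it is virtually abelian.*

(d) *The $ax+b$ group and the real Heisenberg group are not tame.*

For $G$-admissible weights, (B) is therefore the exact criterion on connected semisimple Lie groups with finite centre, on $GL_n(\mathbb Q_p)$, and on Euclidean motion groups. It is the exact criterion on $SL_2(\mathbb R)$, while on $SL_2(\mathbb Z)$ there is no Borel criterion.

Finally, we return to the hypothesis of [2, Theorem B], where $\omega$ is only $S$-admissible.

**Theorem 4.** *Say that a group has property* (P) *if it has a finite-index subgroup that either has finite commutator subgroup or is a torsion FC-group.*

(i) *If the group generated by $S$ has* (P) *and $\omega$ is $S$-admissible, then $E_\omega$ has a $(\Gamma,S)$-dense vector if and only if* (B) *holds.*

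(ii) *If $G$ is discrete and does not have* (P), *then this equivalence fails for $\Gamma=\{1\}$, some $S$, and some $S$-admissible weight.*

In particular, the conclusion of [2, Theorem B] holds for all $S$, $\Gamma$ and $S$-admissible weights on an infinite finitely generated group exactly when the group is virtually abelian.

### Conventions

By Struble's theorem [12], $G$ has a compatible right-invariant metric $d$ with compact closed balls. Put $|g|=d(g,e)$, so that $d(x,y)=|xy^{-1}|$. The balls $B_r=\{g:|g|\le r\}$ are symmetric. When we work in $\Lambda$, balls are taken in $\Lambda$. For sets $Z_n$, the notation $Z_n\to\infty$ means that each compact set meets only finitely many $Z_n$.

We use two standard facts.

First, norm convergence in $E$ or $E_\omega$ implies a.e. convergence of a subsequence, hence convergence in measure. Indeed, if $\sum\|f_n\|_E<\infty$, then the partial sums of $\sum|f_n|$ are dominated by their norm limit.

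Second, for every measurable $\phi:G\to\mathbb C$, the map $s\mapsto T_s\phi$ is continuous for convergence in measure. This follows from continuity of translation in $L^1_{\rm loc}$, applied to $\phi/(1+|\phi|)$.

## 2. Proof of Theorem 1

Fix increasing compact sets $K_n$ of positive measure, with conull union, on each of which $\omega$ and $1/\omega$ are bounded. Then $\chi_{K_n}\in E_\omega$.

**(a)⇒(b).** Fix $n$, and choose $\gamma_j\in\Gamma^*$ and $t_j\in S$ with $\gamma_jT_{t_j}f\to\chi_{K_n}$ in norm and a.e. Fatou's lemma gives
$$\mu(K_n)\le\liminf_j\mu(t_jA)=\mu(A).$$
Since $n$ is arbitrary and $G$ is not compact, $\mu(A)=\infty$.

We claim that $t_j\to\infty$. Otherwise, along a subsequence, $t_j\to t$ and $T_{t_j}f\to T_tf$ a.e. The set $tA\setminus K_n$ has positive measure, and evaluation at a typical point of it gives $\gamma_j\to0$. Then $\gamma_jT_{t_j}f\to0$ a.e., a contradiction.

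We can therefore choose $\lambda_n\in\Gamma^*$ and $s_n\in S\setminus(B_n\cup K_nB_n)$ such that
$$r_n=\lambda_nT_{s_n}f-\chi_{K_n}\to0\quad\text{in }E_\omega .$$
In particular $\lambda_nf(s_n^{-1}t)\to1$ in measure. This gives the third limit in (1).

For compact $F$, invariance and dominated convergence give
$$\|\chi_F\,T_{s_n}(f\omega)\|_E=\|\chi_{s_n^{-1}F}\,f\omega\|_E\to0.$$
So $f(s_n^{-1}t)\,\omega(s_n^{-1}t)\to0$ in measure. Dividing by $\lambda_nf(s_n^{-1}t)$, which tends to $1$, gives the first limit in (1).

Finally, $T_{s_n^{-1}}(r_n\omega)\to0$ in $E$. For $t\in B_n$ we have $s_nt\notin K_n$, so this function equals $\lambda_nf(t)\omega(s_nt)$ on $B_n$. Since $f\neq0$ a.e. on $A$, the second limit in (1) follows.

**(b)⇒(c), and the last assertion.** Let $X$ be either $E_\omega$ or the Fréchet space $E_\omega\cap\bigcap_{m=1}^\infty L^m(G,\omega)$. By Lusin's theorem and dominated convergence, the functions $\phi\chi_{K_n}$ with $\phi\in C(K_n)$ are dense in $X$, in $E_\omega$, and in every $L^p(G,\omega)$. In particular $X$ is separable.

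Each defining norm of $X$ satisfies
$$\|T_sh\|=\big\|h\cdot\omega(s\,\cdot)/\omega\big\|\qquad(s\in G) \tag{2}$$
whenever the function on the right belongs to $X$. Thus $T_s$ is continuous on $X$ for $s\in S$.

Assume that (1) holds a.e., and put
$$a_n(t)=\frac{|\lambda_n|\,\omega(s_nt)}{\omega(t)},\qquad b_n(t)=\frac{\omega(s_n^{-1}t)}{|\lambda_n|\,\omega(t)}.$$
Given $f\in X(A)$ and $g\in X$, let
$$f_n=f\chi_{\{a_n\le1\}},\qquad g_n=g\chi_{\{b_n\le1\}\cap s_nA}.$$
By dominated convergence, $f_n\to f$, $g_n\to g$, $a_nf_n\to0$ and $b_ng_n\to0$ in $X$. By (2), the functions
$$x_n=f_n+\lambda_n^{-1}T_{s_n^{-1}}g_n$$
belong to $X(A)$ and satisfy $x_n\to f$ and $\lambda_nT_{s_n}x_n\to g$.

We finish with the usual Baire argument for universal families [5]. For each non-empty open $U\subset X$, we have shown that the open subset $X(A)\cap\bigcup_n(\lambda_nT_{s_n})^{-1}(U)$ of $X(A)$ is dense. Intersecting over a countable base, we get a residual subset of $X(A)$ consisting of $(\Gamma,S)$-dense vectors of $X$.

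The first choice of $X$ gives (c). The second gives the last assertion, because that space embeds continuously and densely in $E_\omega$ and, by Hölder's inequality, in every $L^p(G,\omega)$.

**(c)⇒(a).** Let
$$O_n=\{f\in E_\omega(A):\ \mu(\{f=0\}\cap A\cap K_n)<1/n\}.$$
Its complement is closed, by passage to an a.e. convergent subsequence and the reverse Fatou lemma. It is dense, since one can add to $f$ a small multiple of the indicator of $\{f=0\}\cap A\cap K_n$. So $\bigcap_nO_n$ contains a $(\Gamma,S)$-dense vector, and this vector satisfies (a). ∎

## 3. When (B) is necessary

Sufficiency of (B) is the case $A=G$ of Theorem 1. For necessity we use the following lemma, which extends the commutation step in [1, Theorem 10].

**Lemma 5.** *Suppose that $(s_n)$, $(\lambda_n)$ and $A$ satisfy* (1). *Suppose that there is a compact $C\subset G$ such that, for every $k$, some sequence $(h_n)$ in $Cs_k$ satisfies $\sup_nM(s_nh_ns_n^{-1})<\infty$. Then* (B) *holds.*

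*Proof.* Put $w_n(t)=|\lambda_n|\omega(s_nt)$. Fix a compact $F$, a number $\varepsilon>0$ and an index $k$. Take $(h_n)$ as in the hypothesis, and let $\kappa$ be the supremum. Since $s_nh_nt=(s_nh_ns_n^{-1})s_nt$, we have $w_n(h_nt)\le\kappa w_n(t)$ a.e. Hence
$$\mu\{t\in F:w_n(t)>\varepsilon\}=\mu\{t\in h_n^{-1}F:w_n(h_nt)>\varepsilon\}\le\mu\{t\in s_k^{-1}C^{-1}F:\kappa w_n(t)>\varepsilon\}.$$
As $\chi_Aw_n\to0$ in measure,
$$\limsup_n\mu\{t\in F:w_n(t)>\varepsilon\}\le\mu(s_k^{-1}C^{-1}F\setminus A)=\mu(C^{-1}F\setminus s_kA).$$
The right side tends to $0$ as $k\to\infty$. So $w_n\to0$ in measure, and (C$_G$) holds. ∎

In the next two proofs we assume that a dense vector exists, and take $s_n,\lambda_n,A$ from Theorem 1.

**Proof of Theorem 2(i).** The sets $\{s\in\Lambda:M(s)\le c\}$ are closed, by continuity of translation in measure. By Baire's theorem, $M$ is bounded on a non-empty open subset of $\Lambda$. By submultiplicativity, it is bounded on compact subsets of $\Lambda$.

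Pass to a subsequence such that $\Lambda=C_0H$, where $H=H((s_n))$ and $C_0$ is compact. Given $k$, write $s_k=ch$ with $c\in C_0$ and $h\in H$. Choose $h_n\to h$ with $(s_nh_ns_n^{-1})$ bounded. After changing finitely many terms, $h_n\in B_1h\subset B_1C_0^{-1}s_k$. Lemma 5 applies with $C=B_1C_0^{-1}$. ∎

**Proof of Theorem 4(i).** Let $\Sigma$ be the group generated by $S$.

Suppose first that $\Sigma$ has a finite-index subgroup $N$ with finite commutator subgroup $N'$. Passing to the normal core, assume that $N$ is normal, of index $q$. Passing to a subsequence, assume that all $s_n$ lie in one coset of $N$. Fix $k$ and put
$$h_n=s_n^{-1}(s_ks_1^{q-1})s_n=v_n^{-1}(s_1^{q-1}s_k)v_n,\qquad v_n=s_k^{-1}s_n.$$
Both $v_n$ and $s_1^{q-1}s_k$ lie in $N$, so $h_n\in N's_1^{q-1}s_k$. Moreover $M(s_nh_ns_n^{-1})\le M(s_k)M(s_1)^{q-1}$. Lemma 5 applies with $C=N's_1^{q-1}$.

Suppose next that $\Sigma$ has a finite-index torsion FC-subgroup $N$. Then $\Sigma$ is a torsion group, so it is generated by $S$ as a semigroup. Hence $M$ is finite on $\Sigma$. Choose a finite $C\subset\Sigma$ with $\Sigma=C^{-1}N$. Given $k$, pick $h\in Cs_k\cap N$. Its conjugacy class in $\Sigma$ is finite, so Lemma 5 applies with $h_n=h$. ∎

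## 4. Tame groups

Call a sequence $\mathbf u$ *stable* if $H(\mathbf u')=H(\mathbf u)$ for every subsequence $\mathbf u'$.

**Lemma 6.** *Every sequence in $\Lambda$ has a stable subsequence. If $\mathbf u$ is stable and $Z$ is a compact set disjoint from $H(\mathbf u)$, then $u_nZu_n^{-1}\to\infty$.*

*Proof.* Let $\Delta_n=\{(g,u_ngu_n^{-1}):g\in\Lambda\}$. By a diagonal argument, pass to a subsequence $\mathbf u$ such that each member of a countable base of $\Lambda\times\Lambda$ meets either finitely many or all but finitely many $\Delta_n$.

Let $h\in H(\mathbf u')$ for a subsequence $\mathbf u'$. Then there is $h'$ such that every neighbourhood of $(h,h')$ meets infinitely many $\Delta_n$, and hence all but finitely many. So $h\in H(\mathbf u)$. The reverse inclusion is clear.

If the second assertion failed, $u_nz_nu_n^{-1}$ would be bounded along a subsequence, with $z_n\to z\in Z$. Stability would give $z\in H(\mathbf u)$. ∎

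**Proof of Proposition 3.** (a) Assume (∗), let $\mathbf u$ be stable, and let $g\in\Lambda$. Write $u_ng^{-1}=l_nu_nc_n$ with $(l_n)$ bounded and $c_n\in C$. Then $u_n(c_ng)u_n^{-1}=l_n^{-1}$. Thus $cg\in H(\mathbf u)$ for any limit point $c$ of $(c_n)$. So $\Lambda=C^{-1}H(\mathbf u)$, and $\Lambda$ is tame by Lemma 6.

Conversely, let $\Lambda$ be tame and generated by a compact symmetric neighbourhood $V$ of $e$. Every compact set lies in a power of $V$. Consider the increasing sets
$$Y_j=\{s\in\Lambda:\ sV^{i+1}\subset V^jsV^i\text{ for some }i\le j\}.$$
For $s\in Y_j$ and a corresponding $i$, induction gives $sV^{i+m}\subset V^{jm}sV^i$ for all $m$. So (∗) holds with $C=V^j$ if $Y_j=\Lambda$ for some $j$.

Otherwise choose $u_n\notin Y_n$. After passing to a subsequence, $\Lambda=H(\mathbf u)V^r$ for some $r$. By compactness, $V^{r+3}$ is covered by finitely many sets $hV^{r+1}$ with $h\in H(\mathbf u)$. For each such $h$ choose $h_n\to h$ with $u_nh_nu_n^{-1}\in V^q$, where $q$ is independent of $h$ and $n$. For large $n$ we have $h\in h_nV$, and so
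$$u_nV^{r+3}\subset V^qu_nV^{r+2}.$$
Then $u_n\in Y_n$ for large $n$, a contradiction. The discrete case is proved in (c).

(b) Let $m_K$ be the normalized Haar measure of $K$. For a Gelfand pair, the measures $m_K*\delta_s*m_K$ commute under convolution. Comparing supports gives $KsKgK=KgKsK$ for all $s,g$. Hence $sF\subset(KFK)sK$, which is (∗).

(c) Suppose that $\Lambda=FC(\Lambda)C$ with $C$ finite. For $g=hc$ with $h\in FC(\Lambda)$ and $c\in C$, we have $sg=(shs^{-1})sc$. This gives (∗).

For the converse we use Neumann's lemma [8]: a group is not a finite union of cosets of subgroups of infinite index. Let finite sets $F_n$ increase to $\Lambda$. The set
$$\{u:\ uhu^{-1}\in F_n\text{ for some }h\in F_n\setminus FC(\Lambda)\}$$
is a finite union of cosets of centralizers of infinite index. Choose $u_n$ outside it. Then $H(\mathbf u')=FC(\Lambda)$ for every subsequence $\mathbf u'$. So tameness forces $FC(\Lambda)$ to have finite index.

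If $\Lambda$ is finitely generated and $FC(\Lambda)$ has finite index, then $FC(\Lambda)$ is finitely generated. Its centre is the intersection of the centralizers of its generators, and so has finite index. Conversely, an abelian subgroup of finite index lies in $FC(\Lambda)$.

(d) In the $ax+b$ group, conjugation by $u_n:x\mapsto x+n$ sends $(a,b)$ to $(a,b+n(1-a))$. So $H(\mathbf u')\subset\{a=1\}$ for every subsequence. In the Heisenberg group, conjugation by $u_n=(n,0,0)$ sends $(x,y,z)$ to $(x,y,z+ny)$. So $H(\mathbf u')\subset\{y=0\}$. Neither subgroup is cocompact. ∎

## 5. Proof of Theorem 2(ii)

Since $\Lambda$ is not tame, Lemma 6 gives a stable sequence $\mathbf u$ for which $H=H(\mathbf u)$ is not cocompact. We have $u_m\to\infty$, because a bounded subsequence would give $H=\Lambda$.

**Lemma 7.** *Let $C,Z\subset\Lambda$ be compact, with $Z\cap H=\emptyset$. There is a sequence $v_m\to\infty$ in $\Lambda$ such that*
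$$v_m\notin CH,\qquad v_mZv_m^{-1}\to\infty,\qquad v_mCv_m\to\infty .$$

*Proof.* First observe that $\Lambda\ne C_1H_1\cup C_2H_2$ whenever the $C_i$ are compact and the $H_i$ are non-cocompact subgroups. Indeed, suppose that equality holds and pick $a\notin C_1H_1$. Then $aH_1$ is disjoint from $C_1H_1$, so $aH_1\subset C_2H_2$. Hence $\Lambda=(C_1a^{-1}C_2\cup C_2)H_2$, a contradiction.

Passing to subsequences, which does not change $H$, we arrange both of the following.

1. Either, for every compact $L$, we have $u_m\notin LH$ eventually; or $u_m\in x_mH$ for a convergent sequence $x_m\to x$.
2. Either $u_mLu_m\to\infty$ for every compact $L$; or $(u_my_mu_m)$ is bounded for a convergent sequence $y_m\to y$.

When the first alternative holds, put $x=e$, respectively $y=e$. Conjugates of $H$ are not cocompact, so the observation provides
$$g\notin B_1CHx^{-1}\ \cup\ C^{-1}Hy .$$
Put $v_m=gu_m$. Then $v_m\to\infty$, and $v_mZv_m^{-1}\to\infty$ by Lemma 6.

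Suppose that $v_m\in CH$ infinitely often. Then the second alternative of 1 holds, and $gx_m\in CH$ infinitely often. So $gx\in B_1CH$, contrary to the choice of $g$. After discarding finitely many terms, $v_m\notin CH$ for all $m$.

Suppose that $v_mCv_m\not\to\infty$. Along a subsequence, $u_mc_mgu_m$ is then bounded, with $c_m\to c\in C$. So the second alternative of 2 holds, and
$$u_m(c_mgy_m^{-1})u_m^{-1}=(u_mc_mgu_m)(u_my_mu_m)^{-1}$$
is bounded along this subsequence. By stability $cgy^{-1}\in H$, again contrary to the choice of $g$. ∎

**Step 1: separated blocks.** We construct $s_1,s_2,\ldots\in\Lambda$. Put $P_0=B_1$ and $P_n=s_n^{-1}B_n$. For $n\ge1$, the *blocks of level $n$* are
$$P_n\quad\text{and}\quad s_nP_k\quad(0\le k<n).$$
We require for every $n\ge1$:

(α) $P_nP_k^{-1}\cap H=\emptyset$ for $0\le k<n$;

(β) each block of level $n$ is at distance at least $2n$ from every other block of level at most $n$.

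Suppose that $s_1,\dots,s_{n-1}$ have been chosen. Apply Lemma 7 to
$$Z=\bigcup_{0\le k<j<n}P_jP_k^{-1},\qquad C=\bigcup_{0\le k<n}(B_nP_k^{-1}\cup P_kB_n),$$
and let $s_n=v_m$ with $m$ large. Since $s_n\notin B_nP_k^{-1}H$, condition (α) holds. For (β), note that
$$d(s_nP_j,s_nP_k)=d(e,\,s_nP_jP_k^{-1}s_n^{-1}),\qquad d(s_nP_k,P_n)=d(e,\,s_nP_kB_ns_n).$$
The first distance, for $k<j<n$, and the second, for $k<n$, tend to infinity with $m$. Also, the blocks of level $n$ tend to infinity with $m$, while those of lower level are fixed compact sets. So (β) holds for large $m$.

The $s_n$ are distinct by (β). Let $D=\{s_n:n\ge1\}$.

**Step 2: the weight.** Enumerate the finite sequences of positive integers as $\sigma_1,\sigma_2,\dots$. For $k,n\ge1$, write $k\sim n$ if one of $\sigma_k,\sigma_n$ is a proper initial segment of the other. Define $\varphi$ on the blocks of level $n$ by
$$\varphi=-n\ \text{ on }P_n,\qquad \varphi|_{s_nP_k}=\begin{cases}-n&\text{if }k\ge1\text{ and }k\sim n,\\ \phantom{-}n&\text{otherwise.}\end{cases}$$
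By (β), $\varphi$ is 1-Lipschitz on the union of all blocks. Extend it to a 1-Lipschitz function on $\Lambda$ by McShane's formula $\varphi(x)=\inf_y(\varphi(y)+d(x,y))$, where $y$ ranges over the blocks.

By Mackey's lemma [7, Lemma 1.1], there is a Borel set $\Omega\subset G$ that meets each coset $\Lambda t$ exactly once, such that $\Omega\cap\Lambda F$ is relatively compact for every compact $F$. Define $\pi(t)\in\Lambda$ by $t\in\pi(t)\Omega$. Then $\pi$ is Borel and bounded on compact sets, and
$$\pi(gt)=g\pi(t)\qquad(g\in\Lambda,\ t\in G).$$
If $\Lambda=G$, take $\pi$ to be the identity.

Put $\omega=2^{\varphi\circ\pi}$. This weight is locally bounded, and is continuous if $\Lambda=G$. Since $d(gx,x)=|g|$, we have $M(g)\le2^{|g|}$ for $g\in\Lambda$.

The set $W=\pi^{-1}(B_1)$ has positive measure, because countably many left translates of it cover $G$. By construction,
$$\omega(s_nt)=2^n,\qquad\omega(s_n^{-1}t)=2^{-n}\qquad(t\in W). \tag{3}$$
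The product of these two values is $1$, so (B) fails for $D$, whatever $\Gamma$ is.

**Step 3: dense vectors.** For a set $I$ of positive integers, let $S_I=\{s_n:n\in I\}$. A *clique* is a set of integers that are pairwise related by $\sim$.

*Claim. $E_\omega$ has a $(\Gamma,S_I)$-dense vector if and only if $I$ contains an infinite clique.*

Let $n_1<n_2<\cdots$ be a clique in $I$, and put $A=\pi^{-1}(\bigcup_jP_{n_j})$. For any $t\in G$ and all large $j$, we have $\pi(s_{n_j}^{-1}t)\in P_{n_j}$. Thus $t\in s_{n_j}A$ and $\omega(s_{n_j}^{-1}t)=2^{-n_j}$. If $\pi(t)\in P_{n_i}$, then $\omega(s_{n_j}t)=2^{-n_j}$ for all $j>i$. So (C$_A$) holds with any constant sequence in $\Gamma^*$, and Theorem 1 gives a dense vector.

Conversely, suppose that a dense vector exists. By Theorem 1, (1) holds a.e. for some set $A$ and some sequences $(s_{n_j})$, $(\lambda_j)$ with $n_j\in I$. No index occurs infinitely often. Indeed, along a constant subsequence of $(n_j)$, the first two limits in (1) would force both $|\lambda_j|\to\infty$ and $\lambda_j\to0$. So we may assume $n_1<n_2<\cdots$.

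By (3) and the first limit in (1), $|\lambda_j|2^{n_j}\to\infty$. By the third limit, for every sufficiently large $i$ the set $A\cap s_{n_i}^{-1}W$ has positive measure. Choose a point $t$ in it with $|\lambda_j|\omega(s_{n_j}t)\to0$. Since $\pi(t)\in P_{n_i}$,
$$|\lambda_j|\,\omega(s_{n_j}t)=|\lambda_j|2^{n_j}\qquad\text{whenever }j>i\text{ and }n_i\not\sim n_j .$$
Hence, for every sufficiently large $i$, we have $n_i\sim n_j$ for all but finitely many $j$. An infinite clique can now be chosen recursively. This proves the claim.

In particular, there is a $(\Gamma,D)$-dense vector. The family of sets $I$ containing an infinite clique is analytic, being the projection of a Borel set of pairs. A tree $\mathcal T$ of finite sequences has an infinite branch exactly when $\{n:\sigma_n\in\mathcal T\}$ contains an infinite clique. This is a continuous reduction from the set of ill-founded trees, which is complete analytic [6, Theorem 27.1]. ∎

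## 6. Proof of Theorem 4(ii)

Let $G$ be countable and discrete, without (P), and put $N=FC(G)$. If $N$ has infinite index, apply Proposition 3(c) and Theorem 2(ii). So assume that $N$ has finite index. Then $N$ is not a torsion group, and every finite-index subgroup of $N$ has infinite commutator subgroup.

We use the following standard facts about an FC-group $N$ [9, §14.5]. The torsion elements form a normal subgroup $N_0$ that contains the commutator subgroup. Every finite set lies in a finitely generated normal subgroup $R$. For such an $R$, the centralizer $C_N(R)$ has finite index and $R\cap N_0$ is finite.

In our situation $C_N(R)$ therefore contains elements $a,b$ with $[a,b]\notin R$, since otherwise its commutator subgroup would lie in $R\cap N_0$. Also, $N/N_0$ is a non-trivial torsion-free abelian group. So there are a homomorphism $\ell:N\to\mathbb Q$ and an element $z\in N$ with $\ell(z)>0$.

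Let non-empty finite sets $F_n$ increase to $N$, and put $\rho_n=\max_{F_n}|\ell|$. Recursively choose a finitely generated normal subgroup $R_n$ of $N$ that contains $z$, $F_n$ and all $R_j,a_j,b_j$ with $j<n$. Then choose $a_n,b_n\in C_N(R_n)$ with $[a_n,b_n]\notin R_n$. Put
$$s_n=z^{q_n}a_1\cdots a_{n-1}b_n,\qquad \ell_n=\ell(s_n),\qquad\ell_0=0,$$
where the integer $q_n$ is so large that $\ell_n>\rho_n+n\ell_{n-1}$. Then $s_n\in R_{n+1}\setminus R_n$. Since $a_j$ and $b_j$ commute with $b_k$ for $j>k$, we have
$$s_k\equiv b_k,\qquad s_ms_ks_m^{-1}\equiv a_kb_ka_k^{-1}\pmod{R_k}\qquad(m>k). \tag{4}$$

Let $S=\{s_n:n\ge1\}$ and
$$Z_m=s_m^{-1}F_m\ \cup\bigcup_{1\le k<m}s_ms_k^{-1}F_k\ \subset R_{m+1}\setminus R_m.$$
As in the free group example of [1], we will make the weight small on these sets. Give a possibly empty word $w=s_{j_1}\cdots s_{j_r}$ the cost $c(w)=j_1+\dots+j_r$. If $c(w)<m$, then $w$ has fewer than $m$ letters, all of index less than $m$. In that case
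$$wZ_m\subset R_{m+1}\setminus R_m,\qquad \ell(w)\le m\ell_{m-1}<\ell_m. \tag{5}$$

*Claim. If $s_n\in wZ_m$, then $c(w)\ge m$.*

Suppose that $c(w)<m$. By (5), $n=m$. If $s_m=ws_m^{-1}t$ with $t\in F_m$, then $\ell(w)\ge2\ell_m-\rho_m>\ell_m$, contrary to (5).

So $w=s_mt^{-1}s_ks_m^{-1}$ for some $k<m$ and $t\in F_k$. It follows that
$$\ell(w)\le\ell_k+\rho_k<\min(2\ell_k,\ell_{k+1}).$$
The $\ell_j$ are positive and increasing, so $w$ has no letter of index greater than $k$, and at most one of index $k$. Thus $w\equiv e$ or $w\equiv b_k$ modulo $R_k$. But $w\equiv a_kb_ka_k^{-1}$ by (4). In both cases $[a_k,b_k]\in R_k$, a contradiction. The claim follows.

For $x\in N$ define
$$\psi(x)=\sup\big(\{0\}\cup\{m-c(w):\ x\in wZ_m\}\big).$$
This is finite, since by (5) at most one $m$ contributes positive values. We have $\psi(s_jx)\ge\psi(x)-j$ and $\psi\ge m$ on $Z_m$. By the claim, $\psi(s_n)=0$ for all $n$.

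Using coset representatives, choose $\pi:G\to N$ with $\pi(e)=e$ and $\pi(gt)=g\pi(t)$ for $g\in N$. Put $\omega=2^{-\psi\circ\pi}$. Then $M(s_j)\le2^j$, so $\omega$ is $S$-admissible.

Let $A=\pi^{-1}(\bigcup_ks_k^{-1}F_k)$. For every $t\in G$ and all large $n$, we have $t\in s_nA$ and $\omega(s_n^{-1}t)\le2^{-n}$. For $t\in A$ and all large $n$, we have $\omega(s_nt)\le2^{-n}$. So (C$_A$) holds with $\lambda_n=1$, and Theorem 1 gives a $(\{1\},S)$-dense vector. But $\omega(s_n)=1$ for all $n$, so (B) fails for $F=\{e\}$. ∎
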